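\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\begin{document}

\begin{center}
{\Large\bf ON THE RANGE OF THE ANGULAR MOMENTUM OF TOPOLOGICAL SOLITONS IN A GAUGED O(3) SIGMA MODEL WITH CHERN--SIMONS TERM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove sharp bounds on the angular momentum of all self-dual solitons in the broken phase of the Chern--Simons gauged O(3) sigma model. In units of the spin of one vortex, the angular momenta of $N\ge2$ vortices fill exactly the interval $(N,N^2]$. The lower bound follows from a sharp gradient estimate and also holds in the Chern--Simons--Higgs model. For $N_+$ vortices and $N_-$ antivortices the supremum is $N_+^2+N_-^2$, and the infimum is comparable to $|N_+-N_-|^{3/2}(N_++N_-)^{-1/2}$.
\end{abstract}

The solitons of the planar O(3) sigma model [1] have no preferred size. They acquire one when a U(1) subgroup is gauged and a suitable potential is added, with either a Maxwell [2] or a Chern--Simons [3] term for the gauge field. In the Chern--Simons model of [3] the flux, charge and angular momentum vary continuously at fixed degree. Kimm, Lee and Lee [4] and Mukherjee [5] considered potentials with a symmetry-breaking vacuum, and the main conclusion of [5] is that all these quantities are then quantised in each topological sector. The existence of solutions with several centres, and their uniqueness under restrictions on the data, were studied in [6].

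For the angular momentum this conclusion needs qualification. The spin used in [5] is a surface integral [7], which agrees with the conserved gauge-invariant angular momentum on rotationally symmetric solutions. In the related Chern--Simons--Higgs model [8], Kim and Lee [9] observed that the latter passes from $N^2$ to $N$ times the spin of one vortex as $N$ coincident vortices are pulled apart. They computed it numerically for $N=2$, as Strilka [10] has done again recently. We know of no published proof that these two limits bound the angular momentum of other configurations, in either model, and of no result on its range when vortices and antivortices coexist.

In this letter we find the exact range in every sector that contains one species only or has zero flux. In the remaining sectors we find the upper end exactly and the lower end up to an absolute constant factor. The main new results are the two lower bounds and their optimality. We assume neither symmetry nor uniqueness of solutions.

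The model is defined by
\begin{equation}
{\cal L}=\frac12D_\mu\phi\cdot D^\mu\phi+\frac k2\epsilon^{\mu\nu\lambda}A_\mu\partial_\nu A_\lambda-\frac1{2k^2}\phi_3^2(1-\phi_3^2),\qquad|\phi|=1,\tag{1}
\end{equation}
where $k>0$ and $D_\mu\phi=\partial_\mu\phi+A_\mu{\bf n}_3\times\phi$. This normalisation gives the Gauss law and the energy functional of [5]. Put $\psi=\phi_1+i\phi_2$, $u=\psi/(1+\phi_3)$, ${\bf A}=(A^1,A^2)$ and $B={\rm curl}\,{\bf A}$. For static fields the Gauss law is $A_0|\psi|^2=kB$, and the Bogomol'nyi equations [4,5] are
\begin{equation}
(D_1+iD_2)u=0,\qquad B=k^{-2}\phi_3(1-\phi_3^2),\qquad D_j=\partial_j-iA^j.\tag{2}
\end{equation}
The equations of opposite sign follow from the symmetry $\phi_3\to-\phi_3$.

By a {\it soliton} we mean a smooth solution of (2) with $\phi_3\to0$ at infinity. The zeros $p_1,\dots,p_{N_+}$ of $u$ are the vortices and its poles $p_1',\dots,p_{N_-}'$ are the antivortices, both listed with multiplicity. Together they are called centres. Write $u=e^{-w+i\chi}$, so that $\phi_3=\tanh w$ and $|\psi|=\sech w$, and measure lengths in units of $k$. Then (2) is equivalent to $\nabla\chi-{\bf A}=(\partial_2w,-\partial_1w)$ and
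\begin{equation}
\Delta w=f(w)-2\pi\mu,\qquad\mu=\sum_a\delta_{p_a}-\sum_b\delta_{p_b'},\qquad w\to0\ \text{ as }|x|\to\infty.\tag{3}
\end{equation}
Here $f(t)=\tanh t\,\sech^2t=F'(t)$ with $2F(t)=\tanh^2t$, and $B=f(w)$. Near a centre of multiplicity $l$ the function $w\pm l\log|x-p|$ is smooth. Since $f'(0)=1$, the usual comparison argument shows that $w$ and $\nabla w$ are $O(e^{-(1-\epsilon)|x|})$ for every $\epsilon>0$.

Let $n=N_+-N_-$ and $M=N_++N_-\ge1$. Integrating (3) against $\tanh w$ and against $1$ gives the energy, flux and charge,
\begin{equation}
E=\int\big(\sech^2w\,|\nabla w|^2+f(w)\tanh w\big)=2\pi M,\quad\Phi=2\pi n,\quad Q=-2\pi kn.\tag{4}
\end{equation}
A sector is therefore labelled by $(N_+,N_-)$. The conserved angular momentum [4] is $J=-\int\epsilon_{ij}x_iD_0\phi\cdot D_j\phi$. By the Gauss law it equals $k\int f(w)\,x\cdot\nabla w$, and an integration by parts, as in [10], gives
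\begin{equation}
J=-\pi k\,s,\qquad s=\frac1\pi\int2F(w)\,d^2x=\frac1\pi\int\phi_3^2\,d^2x>0.\tag{5}
\end{equation}
Let ${\cal S}(N_+,N_-)$ be the set of values of $s$ in a sector. The map $w\to-w$ shows that it is symmetric in its arguments. We shall prove the following statements. Throughout, $c$ and $C$ are positive constants that may change from line to line.

\medskip\noindent
{\bf(A)} {\it ${\cal S}(1,0)=\{1\}$, and ${\cal S}(N,0)=(N,N^2]$ for $N\ge2$. The value $N^2$ is taken exactly when all the vortices coincide.}

\medskip\noindent
{\bf(B)} {\it Let $s_*=|n|^{3/2}M^{-1/2}$. There are absolute constants $c,C$ such that for all $N_+,N_-\ge1$}
\[
\big(\min\{|n|,Cs_*\},\,N_+^2+N_-^2\big)\ \subset\ {\cal S}(N_+,N_-)\ \subset\ \big[\,cs_*,\,N_+^2+N_-^2\big).
\]
{\it In particular ${\cal S}(N,N)=(0,2N^2)$.}

\medskip\noindent
{\bf(C)} {\it Let $U(r)$ be the radial one-vortex solution of (3), and define $\Psi$ by $\Psi(U(r))=|U'(r)|$. Every soliton without antivortices satisfies $|\nabla w|\le\Psi(w)$ away from its centres.}

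\medskip
We begin with the upper bound, which is an application of the classical isoperimetric method for level sets [11]. For $t>0$ let $\Omega_t=\{w>t\}$, a bounded set, and put $m(t)=2\pi N_+-\int_{\Omega_t}f(w)$. This function is nondecreasing and tends to $2\pi N_+$. At regular values of $w$, hence for almost all $t$,
\begin{equation}
m(t)=\int_{w=t}|\nabla w|,\qquad m'(t)=f(t)\int_{w=t}\frac1{|\nabla w|}.\tag{6}
\end{equation}
The Schwarz and isoperimetric inequalities give $mm'\ge4\pi f(t)|\Omega_t|$. Integrating over $t$,
\begin{equation}
\frac1\pi\int_{w>0}2F(w)\le N_+^2-\frac{m(0+)^2}{4\pi^2}.\tag{7}
\end{equation}
Adding the same inequality for $-w$, we obtain $s\le N_+^2+N_-^2$.

If both species are present, take the largest disc about a vortex in which $w>0$. Hopf's lemma gives $\nabla w\ne0$ at a boundary point where $w=0$. Hence $m(0+)>0$, and the bound is strict.

If $N_-=0$ and $s=N_+^2$, almost every $\Omega_t$ is a disc. For large $t$ this forces all the vortices to coincide. Conversely, suppose that they all lie at the origin. Multiply (3) by $x\cdot\nabla w$, integrate over $|x|>\epsilon$ and let $\epsilon\to0$. The result is $\int2F(w)=\pi N_+^2$.

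We next establish existence, together with two facts that will allow us to fill intervals. Let $K_0$ be the modified Bessel function and put $W=K_0*\mu$, so that $(1-\Delta)W=2\pi\mu$. With $g(t)=t-f(t)$, consider
\begin{equation}
w=W+\tau(1-\Delta)^{-1}g(w),\qquad0\le\tau\le1,\tag{8}
\end{equation}
in the space $X=L^2(e^{2\gamma|x|}d^2x)$, where $0<\gamma<1/2$ will be fixed below. For $\tau=1$ this is (3).

The function $g$ is Lipschitz and $|g(t)|\le Ct^2$. By Young's inequality, $(1-\Delta)^{-1}g$ is continuous on $X$ and maps bounded sets into bounded sets of $H^2\cap L^2(e^{4\gamma|x|}d^2x)$. It is therefore compact. Also, $W\in X$ depends continuously on the centres.

A solution of (8) satisfies (3) with $f$ replaced by $f_\tau(t)=\tau f(t)+(1-\tau)t$. The proof of (7) applies to $f_\tau$, and $f_\tau\ge f$ for $t>0$, so again $\int\tanh^2w\le\pi M^2$. Thus $V=f_\tau(w)/w\in[0,1]$ exceeds $1/2$ outside a set of area at most $CM^2$. The inequality $\|\zeta\|_4^2\le C\|\zeta\|_2\|\nabla\zeta\|_2$ then gives
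\[
\int\big(|\nabla\zeta|^2+V\zeta^2\big)\ge\kappa\|\zeta\|_2^2\qquad(\zeta\in H^1),
\]
where $\kappa>0$ depends only on $M$. Fix $\gamma$ with $\gamma^2\le\kappa/2$.

The function $v=w-W\in H^2$ solves $-\Delta v+Vv=(1-V)W$. Let $d(x)$ be the distance to the nearest centre and put $\zeta=e^{\gamma\min(d,R)}v$. Testing the equation with $e^{\gamma\min(d,R)}\zeta$, as in Agmon's method [12], gives $(\kappa-\gamma^2)\|\zeta\|_2\le\|e^{\gamma d}W\|_2$. Letting $R\to\infty$ and using (8) once more,
\begin{equation}
\|e^{\gamma d}w\|_2+\|v\|_{H^2}\le C(M)\tag{9}
\end{equation}
for all positions of the centres and all $\tau$.

It follows that the Leray--Schauder degree of (8) is $1$, as it is at $\tau=0$. So every configuration of centres carries a soliton. The same argument among radial functions produces $U$.

Any two configurations in a sector can be joined by a path along which no vortex meets an antivortex. The continuation theorem [13] states that a compact homotopy with a priori bounded fixed points and nonzero degree has a connected set of fixed points meeting both ends. Since $s$ is continuous on $X$, we obtain the first fact.

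\medskip\noindent
(i) {\it If all solitons of one configuration have $s<\sigma$, and all solitons of another in the same sector have $s>\sigma$, then $\sigma\in{\cal S}(N_+,N_-)$.}

\medskip
Now divide the centres into rigid clusters, let their mutual distances tend to infinity, and take any corresponding sequence of solitons. By (9), a subsequence converges near each cluster to a soliton of that cluster alone. Moreover $\int_{d>R}\phi_3^2\le C(M)e^{-2\gamma R}$. This proves the second fact.

\medskip\noindent
(ii) {\it If all solitons of the $i$-th cluster have $\sigma_i\le s\le\sigma_i'$, then for each $\epsilon>0$ all solitons of a sufficiently separated union have $\sum\sigma_i-\epsilon<s<\sum\sigma_i'+\epsilon$.}

\medskip
We turn to the gradient estimate (C). We use a maximum principle for an auxiliary function of $w$ and $|\nabla w|$, in the tradition of Modica [14]. Comparisons with regular radial solutions occur in other problems; see [15] for recent work. Here the comparison solution is singular and the equation has point sources.

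Let $N_-=0$. Then $w$ has no negative minimum, so $w\ge0$, and (8) reads
\begin{equation}
w=K_0*\tilde\mu,\qquad\tilde\mu=\mu+\frac{g(w)}{2\pi}\,d^2x\ge0.\tag{10}
\end{equation}
In particular $w\ge K_0(|x-p_1|)>0$, and $\log(1/w)\sim|x|$ at infinity.

For the radial solution we have $(rU')'=rf(U)>0$ and $rU'\to0$ at infinity. Hence $U'<0$ and $r|U'|$ decreases. Let $r(t)$ be the inverse function of $U$, and put $q(t)=\Psi(t)^2-2F(t)$. The radial equation gives
\begin{equation}
q(0+)=0,\qquad q'=\frac{2\Psi}r,\qquad(q+2F)\,q''=q'(q'+f).\tag{11}
\end{equation}
Thus $q$ is strictly convex and $0<q<tq'$. Since $f(t)/t$ decreases, $tf\le2F$, and so $fq<2Fq'$. By (11),
\begin{equation}
q'^2-qq''=\frac{q'\,(2Fq'-fq)}{q+2F}>0.\tag{12}
\end{equation}
Statement (C) says that $P=\big(|\nabla w|^2-2F(w)\big)/q(w)\le1$. Suppose that $\lambda=\sup P>1$. We show that this supremum can be reached neither at infinity, nor at a centre, nor at an ordinary point.

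Consider infinity first. By (10), $|\nabla w|\le K_1*\tilde\mu$. For large $|y|$ we have $g(w(y))\le Ce^{-3|y|/2}$, and $K_1(\rho)\le C(1+\rho^{-1})e^{-\rho}$ for all $\rho$. The region $|y|>|x|^{1/2}$ therefore contributes at most $C\exp(-|x|-|x|^{1/2}/4)=o(w/|x|)$ to this convolution. In the remaining region we use $K_1(\rho)/K_0(\rho)=1+1/(2\rho)+O(\rho^{-2})$. This gives
\[
|\nabla w|\le w\Big(1+\frac{1+o(1)}{2|x|}\Big),\qquad|\nabla w|^2-2F(w)\le(1+o(1))\frac{w^2}{\log(1/w)}.
\]
On the other hand, as $t\to0$ we have $r(t)\sim\log(1/t)$ and $\Psi\ge\sqrt{2F}\sim t$. Integrating $q'=2\Psi/r$ gives $q(t)\ge(1-o(1))\,t^2/\log(1/t)$. Hence $\limsup P\le1$ at infinity.

Next consider a centre of multiplicity $l$, placed at the origin. With $\rho=|x|$, write $w=-l\log\rho+h$, where $h$ is smooth and $\Delta h=O(\rho^2)$. In particular $U=-\log r+\beta+O(r^4)$ for a constant $\beta$, and $U'=-1/r+O(r^3)$. So
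\[
q(t)=e^{2(t-\beta)}-2F(\infty)+o(1)\qquad(t\to\infty).
\]
Thus $P\to0$ at the centre if $l\ge2$, and $P\to e^{2(\beta-h(0))}$ if $l=1$. It follows that $\lambda$ is finite, and
\[
H=|\nabla w|^2-2F(w)-\lambda q(w)\le0.
\]
If $\lambda$ is the limit of $P$ at a simple centre, then near that centre
\[
H=\rho^{-2}\Big(1-2x\cdot\nabla h+\rho^2|\nabla h|^2-e^{2(h-h(0))}\Big)+2F(\infty)(\lambda-1)+o(1).
\]
The leading term is $-4x\cdot\nabla h(0)/\rho^2$, so $H\le0$ forces $\nabla h(0)=0$. Then $h=h(0)+h_2+O(\rho^3)$ with $h_2$ a homogeneous harmonic quadratic, and
\[
H=-6h_2/\rho^2+2F(\infty)(\lambda-1)+o(1).
\]
This has a positive mean over small circles, which is a contradiction.

So $H$ attains its maximum $0$ at an ordinary point, where $|\nabla w|^2=2F+\lambda q>0$. Choose the first axis along $\nabla w$ there. The conditions $\nabla H=0$ and $\Delta w=f$ fix the Hessian:
\[
w_{11}=f+\tfrac12\lambda q',\qquad w_{12}=0,\qquad w_{22}=-\tfrac12\lambda q'.
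\]
Using $\Delta|\nabla w|^2=2|\nabla^2w|^2+2f'|\nabla w|^2$, and then (11) and (12), we find
\begin{align*}
\Delta H&=2|\nabla^2w|^2-2f^2-\lambda fq'-\lambda q''(2F+\lambda q)\\
&=\lambda\big[\lambda q'^2+fq'-q''(2F+\lambda q)\big]=\lambda(\lambda-1)(q'^2-qq'')>0.
\end{align*}
This is impossible at a maximum, and (C) is proved.

The sharp lower bound for $N$ vortices now follows. Let $m_1(t)=2\pi r\Psi$ be the function (6) for $U$. It satisfies $m_1'=fm_1/\Psi^2$, whereas (6) and (C) give $m'\ge fm/\Psi^2$. So $m/m_1$ is nondecreasing. Its limit at $t=\infty$ is $N$, and hence $m\le Nm_1$. The function $G=2F/f=\sinh t\cosh t$ vanishes at $0$ and has $G'>0$. Therefore
\begin{equation}
\pi s=\int G(w)f(w)=\int_0^\infty G'\,(2\pi N-m)\,dt\ge N\int_0^\infty G'\,(2\pi-m_1)\,dt=\pi N.\tag{13}
\end{equation}

Suppose that equality holds. Then $m=Nm_1$, so $|\nabla w|=\Psi(w)$ on every regular level set. These sets are dense, because $\Delta w>0$, so the identity holds at all ordinary points. Thus $r(w(x))$ is continuous, vanishes exactly at the centres, and is smooth with unit gradient elsewhere. Being $1$-Lipschitz, it is at most $d(x)$. Following its gradient lines down to a centre shows that it equals $d(x)$. But $d$ is not differentiable at the midpoint of a closest pair of distinct centres. Hence there is only one centre, $w$ is a translate of $U$, and $N=1$.

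For $N\ge2$ we thus have $N<s\le N^2$. All solitons with coincident vortices have $s=N^2$. By (ii), all solitons with well separated vortices have $s$ close to $N$. By (i), every value in between occurs. This proves (A).

When antivortices are present $w$ changes sign, and the preceding argument is not available. We use instead the quantisation of the flux to prove that $s\ge cs_*$. All constants in this proof are absolute. Since $s_*\le|n|$, we may assume that $s<|n|\le M$. For $z\in\mathbb Z^2$ let $D_z=D(z,4)$ be the disc of radius $4$ about $z$, and put
\[
b_z=\|\phi_3\|_{L^2(D_z)},\qquad\epsilon_z=b_z+\int_{D_z}|\phi_3|\,\sech w\,|\nabla w|.
\]
The first step is the estimate
\begin{equation}
\sum_z\epsilon_z\le C\sqrt{Ms}.\tag{14}
\end{equation}
For the integral terms this follows from (4), (5) and the Schwarz inequality. To treat $\sum b_z$, which is finite by the decay of $w$, take $R\ge10$ and call $z$ {\it bad} if $|w|>1$ somewhere in $D(z,R)$.

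If $z$ is not bad, then $\Delta|w|\ge c_0^2|w|$ in $D(z,R)$, with $c_0^2=f(1)$. For $x\in D_z$ and $\rho\le R-4$, the mean of $|w|$ over the circle of radius $\rho$ about $x$ is then at least $I_0(c_0\rho)|w(x)|$, where $I_0$ is the modified Bessel function. Hence $b_z\le Ce^{-cR}\int_{D(z,R)}|\phi_3|$. The sum of these $b_z$ is at most
\[
CR^2e^{-cR}\int|\phi_3|\le CR^2e^{-cR}\sum_zb_z.
\]
Fix $R$ so that the last coefficient is at most $1/2$. Then $\sum_zb_z\le2\sum_{\rm bad}b_z$.

If $z$ is bad and $D(z,2R)$ contains no centre, $|w|$ is subharmonic in that disc. Every circle about $z$ of radius between $R$ and $2R$ then contains a point with $|w|>1$. The Sobolev inequality on these circles gives $\int_{D(z,2R)}(\phi_3^2+|\nabla\phi_3|^2)\ge c$. By (4) and (5), the same integral over the whole plane is at most $3\pi M$. So there are at most $CM$ bad points, including those near a centre. Since $\sum b_z^2\le Cs$, the Schwarz inequality gives (14).

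The second step is to show that the phase of $\psi$ is nearly covariantly constant when $\epsilon_z$ is small. The smooth field $\eta=(1-\phi_3)\psi=(1-\phi_3^2)u$ satisfies
\[
(D_1+iD_2)\eta=-2\phi_3\,\eta\,(\partial_1+i\partial_2)w,\qquad|\eta|\le2\sech w,\qquad\big||\eta|-1\big|\le2|\phi_3|.
\]
On $D_z$ pass to the gauge ${\bf A}^z={\bf A}+\nabla\Lambda_z$, $\eta_z=e^{i\Lambda_z}\eta$, in which ${\bf A}^z$ is the rotated gradient of the logarithmic potential of $B\,1_{D_z}$. As $|B|\le|\phi_3|$, we have $\|{\bf A}^z\|_{H^1(D_z)}\le Cb_z$. It follows that $\|\bar\partial\eta_z\|_{L^1(D_z)}\le C\epsilon_z$.

Subtracting the Cauchy transform of $\bar\partial\eta_z$ over $D_z$ leaves a holomorphic function $\varphi$. Both $\eta_z-\varphi$ and $|\varphi|-1$ have norm at most $C\epsilon_z$ in $L^1(D_z)$. By the mean value inequality $|\varphi|\le1+C\epsilon_z$ on $D(z,3)$, while $|\varphi(y)|\ge1-C\epsilon_z$ at some $y\in D(z,1)$. Let $\omega_z$ be the phase factor of $\varphi(y)$. The Borel--Carath\'eodory inequality for $\bar\omega_z\varphi$ gives $|\varphi-\omega_z|\le C\epsilon_z$ on $D(z,2)$. Thus
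\begin{equation}
\|\eta_z-\omega_z\|_{L^1(D(z,2))}\le C\epsilon_z,\qquad|\omega_z|=1.\tag{15}
\end{equation}

Let $z,z'$ be neighbouring lattice points with midpoint $o$, and put $\Lambda=\Lambda_{z'}-\Lambda_z$ and $\epsilon=\epsilon_z+\epsilon_{z'}$. Since $\nabla\Lambda={\bf A}^{z'}-{\bf A}^z$, the Sobolev embedding shows that $\Lambda$ oscillates by at most $C\epsilon$ on $D(o,1)$. As $\eta_{z'}=e^{i\Lambda}\eta_z$, (15) gives $|\omega_{z'}-e^{i\Lambda(o)}\omega_z|\le C\epsilon$. Define $a_{zz'}\in[-\pi,\pi]$ by
\[
e^{ia_{zz'}}=\omega_{z'}\bar\omega_z\exp\Big(-i\Lambda(o)-i\int_z^o{\bf A}^z\cdot d{\bf l}-i\int_o^{z'}{\bf A}^{z'}\cdot d{\bf l}\Big).
\]
By the trace theorem the two line integrals are $O(\epsilon)$, so $|a_{zz'}|\le C\epsilon$. With $\hat\omega_z=\omega_ze^{-i\Lambda_z(z)}$, the right side equals $\hat\omega_{z'}\hat\omega_z^{-1}\exp(-i\int_z^{z'}{\bf A}\cdot d{\bf l})$. Hence the sum of the $a_{zz'}$ around a lattice square $\Gamma$ of any size equals $-\Phi_\Gamma$ modulo $2\pi$, where $\Phi_\Gamma$ is the flux through $\Gamma$.

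For the last step, tile the plane with lattice squares of side $\ell$. Averaging over translations and using (14), we can choose the tiling so that
\[
\sum_\Gamma{\rm dist}(\Phi_\Gamma,2\pi\mathbb Z)\le C\sqrt{Ms}/\ell.
\]
Every real number $\xi$ satisfies $|\xi|\le{\rm dist}(\xi,2\pi\mathbb Z)+\xi^2$, and $\sum_\Gamma\Phi_\Gamma^2\le\ell^2\int B^2\le\pi\ell^2s$. Therefore
\begin{equation}
2\pi|n|\le C\sqrt{Ms}/\ell+\pi\ell^2s.\tag{16}
\end{equation}
Take $\ell=\lfloor\sqrt{|n|/s}\rfloor\ge\frac12\sqrt{|n|/s}$. Then (16) gives $|n|^{3/2}\le Cs\sqrt M$, as claimed.

We now show that this lower bound has the right order. The problem can be made linear, because every soliton satisfies
\begin{equation}
s\le\frac{16}\pi\|W\|_2^2\qquad\text{whenever }\|W\|_2\le1.\tag{17}
\end{equation}
To see this, note that $v=w-W$ solves $-\Delta v+f(v)=W+f(v)-f(w)$. The right side is at most $2|W|$ in modulus, since $|f'|\le1$. Multiplying by $Y=\tanh v$ gives
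\[
{\cal E}=\int(1-Y^2)\big(|\nabla v|^2+Y^2\big)\le2\|W\|_2\|Y\|_2.
\]
The integrand dominates $|\nabla(Y^2)|$, so the Sobolev inequality gives $\int Y^4\le{\cal E}^2/4\pi$. Hence $\|Y\|_2^2\le{\cal E}+{\cal E}^2/4\pi$. For $\|W\|_2\le1$ this implies $\|Y\|_2\le3\|W\|_2$. Then $\|\tanh w\|_2\le4\|W\|_2$, which is (17).

We make $W$ small by spreading the flux of one vortex over a large square with chains of vortex--antivortex pairs. The chains lie on a dyadic tree of the kind used in branched transport [16]. Take a square of side $L=2^{j_0}$ centred at the origin, and subdivide it dyadically down to unit squares. For $j=1,\dots,j_0$, join the centre of each square of generation $j-1$ to the centres of its four children. Generation $j$ has $4^j$ edges of length $\ell_j=2^{-j}L/\sqrt2\ge1/\sqrt2$. Put $\theta_j=4^{-j}$ and $\sigma_j=3^jL^{-3}$.

Parametrise an edge $e$ of generation $j$ by the distance $t$ from the parent. Let $I_e$ be the set of $t\in[0,\ell_j]$ for which the fractional part of $t/\sigma_j+\alpha_e$ is less than $\theta_j$. The $\alpha_e$ are independent random numbers, uniform on $[0,1]$. Place an antivortex at the start and a vortex at the end of each interval of $I_e$, and one further vortex at the origin. The number of pairs is at most
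\[
\sum_j4^j(\ell_j/\sigma_j+2)\le5L^4.
\]

The pairs on $e$ act on a test function $\zeta$ as $\int_{I_e}\partial_t\zeta\,dt$. The expectation of this is $\theta_j$ times the difference of $\zeta$ between the ends of $e$. These differences telescope, so the expectation $\bar\mu$ of $\mu$ has mass $L^{-2}$ at the centre of each unit square. Since $K_0*K_0$ is bounded and decays exponentially, $\|K_0*\bar\mu\|_2^2\le CL^{-2}$.

The fluctuation $\mu_e$ on $e$ acts as $\int\rho_e\,\partial_t\zeta\,dt$, where
\[
\rho_e(t)=1_{I_e}(t)-\theta_j=\sum_{l\ne0}c_l\,e^{2\pi il(t/\sigma_j+\alpha_e)}\quad(0\le t\le\ell_j),\qquad|c_l|\le\min(\theta_j,|l|^{-1}),
\]
and $\rho_e=0$ for other $t$. Plancherel's formula gives
\[
\|K_0*\mu_e\|_2^2=\iint\frac{\xi_1^2\,|\hat\rho_e(\xi_1)|^2}{(1+\xi_1^2+\xi_2^2)^2}\,d\xi_1d\xi_2\le\frac\pi2\int\min(1,|\xi|^{-1})\,|\hat\rho_e(\xi)|^2\,d\xi.
\]
Averaging over $\alpha_e$ removes the cross terms between different $l$. For $\xi_0\ne0$, splitting the integral at $|\xi|=|\xi_0|/2$ shows that
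\[
\int\min(1,|\xi|^{-1})\,\big|\widehat{1_{[0,\ell_j]}}(\xi-\xi_0)\big|^2d\xi\le\frac{4\pi\ell_j+16}{|\xi_0|}\le\frac{C\ell_j}{|\xi_0|}.
\]
Take $\xi_0=2\pi l/\sigma_j$ and use $|c_l|^2\le\theta_j^{3/2}|l|^{-1/2}$. The expectation of $\|K_0*\mu_e\|_2^2$ is then at most $C\ell_j\sigma_j\theta_j^{3/2}$. The $\mu_e$ are independent with mean zero, so
\begin{equation}
\mathbb E\|W\|_2^2\le CL^{-2}+C\sum_j4^j\ell_j\sigma_j\theta_j^{3/2}\le CL^{-2}\Big(1+\sum_j(3/4)^j\Big)\le CL^{-2}.\tag{18}
\end{equation}

Given a large integer $\nu$, take the largest $L$ with $5L^4\le\nu$, and a realisation with $\|W\|_2^2\le CL^{-2}$. Add coincident pairs until there are exactly $\nu$ pairs. Then displace the points slightly so that no vortex lies on an antivortex; this changes $W$ arbitrarily little in $L^2$. By (17), we have a configuration of $\nu+1$ vortices and $\nu$ antivortices all of whose solitons satisfy
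\begin{equation}
s\le C(2\nu+1)^{-1/2}.\tag{19}
\end{equation}
After enlarging $C$ this holds for every $\nu\ge0$, because $s\le(\nu+1)^2+\nu^2$ covers the finitely many remaining cases.

We can now complete the proof of (B). The second inclusion has been proved. For the first, let $N_+\ge N_-\ge1$ and apply (ii) to three configurations.

First, put all the vortices at one point and all the antivortices at a distant point. Every soliton then has $s>N_+^2+N_-^2-\epsilon$.

Second, take $n$ well separated vortices and a distant cluster of $N_-$ very tight pairs. For this cluster $\|W\|_2$ is as small as we please, so by (17) every soliton has $s<n+\epsilon$.

Third, if $n\ge1$, take $n$ well separated clusters of the type (19), each with at least $\nu=\lfloor N_-/n\rfloor$ pairs. Since $M/n\le3(2\nu+1)$, every soliton has $s<Cs_*+\epsilon$.

Applying (i) to the first configuration and each of the other two gives the first inclusion, and (B) is proved.

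Statements (A) and (C) also hold for the topological vortices of the Chern--Simons--Higgs model [8]. With Higgs field $e^{-w+i\chi}$ and suitable units, these solve (3) with $N_-=0$, $w>0$ and
\[
f(t)=\tfrac12e^{-2t}(1-e^{-2t}),\qquad2F(t)=\tfrac14(1-e^{-2t})^2.
\]
Their angular momentum in units of that of one vortex is again $\pi^{-1}\int2F(w)$ [9,10]. Extend $f$ to $t<0$ as an odd function. The proofs of (A) and (C) used only the following properties of $f$, all of which hold here. It is $C^1$ and Lipschitz, with $f(t)=t+O(t^2)$. For $t>0$ it is a smooth function of $e^{-2t}$ that vanishes as $t\to\infty$, the ratio $f(t)/t$ is positive and decreasing, and $2F/f$ has a positive derivative. So the two limits found by Kim and Lee [9] are the exact ends of the range for every $N\ge2$.

In conclusion, the symmetry-breaking vacuum quantises the energy, flux and charge of every self-dual soliton, but it fixes the angular momentum only for a single vortex or antivortex. Vortices of one species always carry more angular momentum together than they do apart. This fails when both species are present: by (B), at any fixed flux the values of $|J|$ over all energies fill $(0,\infty)$. What survives is the inequality
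\[
k\,J^2E\ge c\,|Q|^3,
\]
which is optimal in every charged sector up to the value of $c$. We have not determined the best constant, nor the exact lower end of the range in charged sectors containing both species. Solutions of the second-order equations that are not self-dual are not covered by these results.

\end{document}
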